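\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\allowdisplaybreaks
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\MSE}{MSE}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{\textbf{Guarding Constrained Domain Mean Estimators\\ Against Invalid Constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Order and shape constraints sharpen survey estimates of domain means when they hold, and bias them when they do not. Existing diagnostics are justified only for a fixed number of large domains. We show that the danger can be removed at the cost of a bounded number of degrees of freedom. The Horvitz--Thompson estimator is combined with its projection onto an arbitrary closed convex set, using a weight computed from jackknife replicates. For every finite population, the design mean squared error of the combination is at most that of the better of the two estimators, plus a remainder that does not depend on the constraint. For bounded data and comparable sampling weights, under Poisson sampling or stratified sampling with a few large strata, the remainder is $O(1/n)$, even if there are as many domains as sampled units. No estimator has a remainder of smaller order. We also give a finite-sample guarantee for choosing among many shapes.
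\end{abstract}

\section{Introduction}

Surveys are often asked for the means of hundreds of domains, each represented by a handful of respondents. Qualitative knowledge, such as an ordering of the means, lets these domains share information without a model for the population. With $D$ domains and sample size $n$, the mean squared error of the direct estimator is typically of order $D/n$. A correct constraint can remove most of it, while an incorrect one leaves a bias that never disappears. The analyst must therefore decide from the data how far to trust the constraint. This is hardest when domains are small, which is also when constraints are most useful.

Order-constrained domain estimators were introduced by \citet{wu16}. They were extended to general linear inequalities by \citet{oliva20} and to empty domains by \citet{liao24}. \citet{oliva17} adapted the Cone Information Criterion of \citet{meyer13} to surveys, and such a criterion is now part of the software of \citet{liao25}. Their criterion, CIC$_s$, is consistent when $D$ is fixed and the limiting means are either strictly monotone or not monotone. In the first case the two estimators eventually coincide, and in the second the bias eventually dominates. Ties, small violations and small domains are not covered, and the choice among other shapes was left open. \citet{dong26} compare small area estimators by design-based cross-validation, which assesses estimators fitted to a part of the sample.

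More is known for Gaussian data with known covariance. \citet{bock82} and \citet{kuriki00} extended the estimator of \citet{james61} to shrink toward polyhedra and smooth convex sets, and showed that it improves on the unconstrained estimator. Oracle inequalities with leading constant one and a dimension-free remainder are available when the candidates are linear or affine \citep{leung06,bellec18}. For nonlinear candidates, \citet{bellec21} found the variance of Stein's risk estimate and derived oracle inequalities whose remainders grow with the dimension or the degrees of freedom. None of this applies to small survey domains, where the errors are far from normal and the variances cannot be estimated one at a time.

Our objective is an exact oracle inequality in the design-based setting. We construct an estimator $\dot\theta$, with no tuning parameter, such that
\begin{equation}\label{eq:intro}
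\MSE(\dot\theta)\le\min\{\MSE(\text{direct}),\ \MSE(\text{constrained})\}+O(1/n).
\end{equation}
Under the conditions of Corollary 1, this holds uniformly over all closed convex constraints, all populations, and all numbers of domains up to $n$. It covers ties and violations of every size. Two ideas are involved. The first is a dimension-free bound on the error of the jackknife covariance of a projection, which is a finite population counterpart of the formula of \citet{bellec21}. The second is to let the estimator move past the constrained estimate. When the jackknife is too noisy for the usual argument, the gain from this extra step pays for the noise.

Section 2 describes the estimators and designs. Section 3 presents the criterion and its properties. Section 4 gives two exact examples: in one, CIC$_s$ fails and the new criterion succeeds, and in the other no criterion can succeed. Section 5 concludes, and the Appendix contains the proofs.

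\section{Constrained Domain Mean Estimators for Survey Data}

A population of $N$ elements is divided into domains of known sizes $N_1,\dots,N_D$. Let $\mu\in\mathbb R^D$ be the vector of population domain means of a variable $y$, and let $Y$ be its design-unbiased direct estimator. The values $y_k$ are fixed, and all expectations refer to the design. We use the inner product $\ip{x}{u}=x^\top Wu$, with $W=\mathrm{diag}(N_1/N,\dots,N_D/N)$, and put
\[
\MSE(\phi)=\E\|\phi-\mu\|^2 .
\]
Theorems 1, 2 and 4 hold for any fixed positive definite $W$. We write $x\otimes x$ for the operator $u\mapsto\ip{x}{u}x$, and $\|\cdot\|_{\rm op}$ for the operator norm.

The assumed shape is a set $K\subseteq\mathbb R^D$. The constrained estimator is $\widehat\theta=\Pi(Y)$, the point of $K$ nearest to $Y$. For $K=\{\theta_1\le\dots\le\theta_D\}$ it is obtained by pooling adjacent violators. The residual map is
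\[
g(x)=x-\Pi(x).
\]

We consider three kinds of design. Let $e_d$ denote the $d$th coordinate vector.
\begin{itemize}
\item[\textbf{(P)}] \emph{Poisson sampling.} Units are selected independently, with indicators $I_k$ and probabilities $\pi_k>0$, and $Y=\sum_kI_kx_k$. For an element of domain $d$, $x_k=y_ke_d/(\pi_kN_d)$.
\item[\textbf{(S)}] \emph{Stratified simple random sampling without replacement.} In stratum $h=1,\dots,H$ we select $n_h$ of the $N_h$ units, and $f_h=n_h/N_h$. Then $Y=\sum_h\bar z_h$, where $\bar z_h$ is the sample mean of the vectors $z_k$ in stratum $h$. For an element of domain $d$, $z_k=N_hy_ke_d/N_d$.
\item[\textbf{(M)}] \emph{Stratified multistage sampling.} In stratum $h$ we draw $n_h$ primary units with replacement, with arbitrary probabilities and independent subsampling. Each draw gives an unbiased estimate $z$ of the contribution of the stratum to $\mu$, and again $Y=\sum_h\bar z_h$. We set $f_h=0$.
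\end{itemize}
In (P) and (S) the units may also be clusters, whose vectors are sums over their elements. Domains may cut across strata and clusters, and may be empty in the sample. Adding a nonrandom vector to $Y$ and $\mu$ changes nothing below. Hence difference estimators are covered. Certainty units and take-all strata are also allowed, and are left out of all sums and maxima.

\section{Main results}

\subsection{A jackknife Cone Information Criterion (CIC$_J$)}

Consider the estimators $\widehat\theta(t)=(1-t)Y+t\widehat\theta=Y-tg(Y)$. Writing $\xi=Y-\mu$, their loss is
\begin{equation}\label{eq:loss}
L(t)=\|\widehat\theta(t)-\mu\|^2=\|\xi\|^2-2tA+t^2B,\qquad A=\ip{\xi}{g(Y)},\quad B=\|g(Y)\|^2 .
\end{equation}
We observe $B$ but not $A$. Following the covariance penalty principle \citep{efron04}, CIC$_s$ estimates $\E A$ by treating the observed pooling as fixed. In a small domain, however, a single unit can change the pooling. We therefore refit the constrained estimator on each delete-one jackknife replicate \citep{krewski81}. For a sampled unit $i$, the replicate and its multiplier are
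\begin{align*}
Y_{(i)}&=Y-x_i, & w_i&=1-\pi_i &&\text{under (P)},\\
Y_{(i)}&=Y+\frac{\bar z_h-z_i}{n_h-1}, & w_i&=(1-f_h)\frac{n_h-1}{n_h} &&\text{under (S) and (M)},
\end{align*}
where $h$ is the stratum of $i$. Define
\[
\widehat r=\sum_{i}w_i\,\ip{Y_{(i)}-Y}{g(Y_{(i)})-g(Y)},\qquad \mathrm{CIC}_J(t)=t^2B-2t\,\widehat r .
\]
Up to a term free of $t$, $\mathrm{CIC}_J(t)$ is $\|Y-\widehat\theta(t)\|^2$ plus twice the jackknife estimate of $\Tr[W\cov(\widehat\theta(t),Y)]$. We minimize it over $0\le t\le2$, which gives
\begin{equation}\label{eq:est}
\dot\theta=(1-\widehat t\,)\,Y+\widehat t\;\widehat\theta,\qquad \widehat t=\min\{2,\ \widehat r/B\}.
\end{equation}
If $B=0$, we set $\widehat t=2$, and $\dot\theta=Y=\widehat\theta$. In form, $\dot\theta$ is a composite estimator \citep{rao15} with a James--Stein weight. It need not lie in $K$.

\subsection{Assumptions}

\begin{itemize}
\item[\textbf{(A1)}] The set $K$ is nonempty, closed and convex, and does not depend on the sample.
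\item[\textbf{(A2)}] The design is (P), (S) or (M). Under (S) and (M), $n_*=\min_hn_h\ge2$ and $f_h\le1/2$ for all $h$.
\end{itemize}
Assumption (A1) allows all partial orders, convexity constraints, bounds and linear equalities. We do not assume that $\mu\in K$, and no limits are taken.

The bounds involve three quantities, none of which depends on $K$. Under (P), let
\[
v=\Big\|\sum_k\pi_k\,x_k\otimes x_k\Big\|_{\rm op},\qquad b=\max_k\|x_k\|^2,\qquad \tau=0 .
\]
Under (S), let $S_h$ be the population covariance operator of the $z_k$ in stratum $h$, with divisor $N_h-1$. Under (M), let it be the covariance operator of one draw. In both cases put $v_h=\|S_h\|_{\rm op}/n_h$ and
\[
v=\sum_hv_h,\qquad b=\max_h\max_{z,z'}\frac{\|z-z'\|^2}{n_h^2},\qquad \tau=\frac1{n_*-1}\sum_h\frac{\Tr S_h}{n_h},
\]
where $z,z'$ range over the possible values in stratum $h$. Finally, let
\[
\sigma^2=v+b+\tau .
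\]
Here $v$ is a variance in a single direction, $b$ is the squared influence of a single unit, and $\tau$ is a total variance divided by a stratum sample size. Thus $\sigma^2$ plays the role of one degree of freedom, whereas $\MSE(Y)$ adds up the variances in all $D$ directions.

\subsection{Properties of CIC$_J$}

Let $a=\E A$ and $\beta=\E B$. The first result controls the jackknife without any smoothness of the projection.

\begin{theorem}
Under (A1)--(A2), $\widehat r\ge0$ and $a\ge0$. Moreover, $\widehat r-A=e-\delta$, where
\[
e^2\le Q\,\widehat r,\qquad \E Q\le\tau,\qquad \E\delta=0,\qquad \E\delta^2\le56\,v\,(a+\beta+\tau)
\]
for a random variable $Q\ge0$. Also, $\var(B)\le16(v\beta+ba)$. Under (P), $e=0$, so that $\E\,\mathrm{CIC}_J(t)=\MSE(\widehat\theta(t))-\MSE(Y)$ exactly.
\end{theorem}

The error is governed by $a$ and $\beta$, which measure how much the constraint actually does, and not by $D$. This leads to the main result.

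\begin{theorem}
There is an absolute constant $C$ such that, under (A1)--(A2), for every finite population,
\[
\MSE(\dot\theta)\le\min_{0\le t\le1}\MSE(\widehat\theta(t))+C\sigma^2\le\min\{\MSE(Y),\ \MSE(\widehat\theta)\}+C\sigma^2 .
\]
\end{theorem}

The benchmarks are the actual errors of the estimators computed from the whole sample, and the leading constant is one. If $0<a<\beta$, the best combination has error $\MSE(Y)-a^2/\beta$, which is smaller than both $\MSE(Y)$ and $\MSE(\widehat\theta)$.

\begin{corollary}
Suppose that elements are sampled, that $|y_k|\le1$, and that no sampling weight exceeds $\kappa N/n$, where $n$ is the expected sample size. Let $m=n\min_dN_d/N$. Then
\[
\sigma^2\le\frac1n\Big(\kappa+\frac{\kappa^2}m\Big)\ \text{ under (P)},\qquad
\sigma^2\le\frac1n\Big(2\kappa H+\frac{4\kappa^2}m+\frac{2\kappa D}{n_*-1}\Big)\ \text{ under (S)}.
\]
Hence Equation \ref{eq:intro} holds if $\kappa$ is bounded and $m\ge1$, provided under (S) that $H$ and $n/n_*$ are bounded.
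\end{corollary}

The condition $m\ge1$ asks only for a nominal sample size of one per domain. The next result, an application of the argument of \citet{brown96}, shows that the order of the remainder cannot be improved.

\begin{theorem}
Let $D=1$ and $K=\{1/2\}$, and take a simple random sample of size $n\ge16$. For all sufficiently large even $N$ and every estimator $T$, there is a population with $y_k\in\{0,1\}$ for which
\[
\MSE(T)\ge\min\{\MSE(Y),\ \MSE(\widehat\theta)\}+\frac1{400\,n}.
\]
\end{theorem}

We turn to the choice among $M\ge2$ shapes $K_1,\dots,K_M$, one of which may be $\mathbb R^D$. Let $\Pi_j$ be the projection onto $K_j$. For the full-sample estimator $\Pi_j(Y)$, denote the error and the covariance penalty by
\[
R_j=\MSE(\Pi_j(Y)),\qquad \gamma_j=\E\ip{\xi}{\Pi_j(Y)} .
\]
We use ordinary validation under (S) or (M). In each stratum, hold out $\varepsilon n_h$ of the sampled units at random. Let $\bar z_h'$ and $\bar z_h''$ be the means of the retained and held-out units, and let $f_h'=(1-\varepsilon)f_h$. Put
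\[
Y'=\sum_h\bar z_h',\qquad Y''=\sum_h\{f_h'\bar z_h'+(1-f_h')\bar z_h''\},
\]
and let $\check\theta$ be the candidate $\Pi_j(Y')$ nearest to $Y''$.

\begin{theorem}
Let each $K_j$ satisfy (A1), and let the design be (S) or (M) and satisfy (A2). If $0<\varepsilon\le1/4$ and all $\varepsilon n_h$ are integers, then for an absolute constant $C$,
\[
\MSE(\check\theta)^{1/2}\le\min_j\Big\{R_j^{1/2}+8\sqrt{\varepsilon(R_j+\gamma_j)}\Big\}+C\Big(\sqrt{\frac{v\log M}\varepsilon}+\frac{\sqrt b\,\log M}\varepsilon\Big).
\]
\end{theorem}

The new point in Theorem 4 is the comparison with the full-sample errors $R_j$, uniformly in $D$. Suppose that $n_*\to\infty$ and that the best candidate has $\gamma_j=O(R_j)$ and $R_j/\{(v+b)\log^2M\}\to\infty$. Letting $\varepsilon\to0$ slowly then gives $\MSE(\check\theta)\le(1+o(1))\min_jR_j$.

\section{Examples}

Both examples use the simple order with $D=2J$ domains of equal size, and all calculations are exact.

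\emph{Holding the pooling fixed can fail.} Let each domain have two elements, and use design (P). Domain $2j-1$ has two certainty units with $y=4j$. Domain $2j$ has a certainty unit with $y=8j-2$, and a unit with $y=2$ and $\pi=1/2$. Both means equal $4j$, so the constraint is valid. The direct estimate for domain $2j$ is $4j+1$ if the last unit is sampled, and $4j-1$ otherwise. The pair is pooled only in the second case, at the value $4j-1/2$. Hence $\MSE(Y)=1/2$ and $\MSE(\widehat\theta)=3/8$.

The usual unbiased covariance estimate is diagonal, and it vanishes on every pooled pair. The two estimators therefore receive the same penalty from CIC$_s$, which selects $Y$ whenever they differ. This is so for every $D$ and for every constant multiplying the penalty. In contrast, $\sigma^2=6/D$, and Theorem 2 gives $\MSE(\dot\theta)\le3/8+O(1/D)$. Indeed, if $T\geq1$ pairs are pooled, then $\widehat r/B=(J-T)/T$, which is close to one for large $J$.

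\emph{Two units per stratum are not enough.} The remainder in Theorem 2 is as large as $\MSE(Y)$ when all strata have two sampled units. For rules that select or mix the two estimators, this cannot be avoided.

\begin{proposition}
Let each domain be a stratum of six elements. Enumerate the odd domains completely, and sample two elements without replacement from each even domain. For every real-valued statistic $\tilde t$, there is a population with $\MSE(Y)\le1/20$ and
\[
\MSE(\widehat\theta(\tilde t\,))\ge\min\{\MSE(Y),\ \MSE(\widehat\theta)\}+1/640 .
\]
\end{proposition}

Taking $\tilde t\in\{0,1\}$ shows that this applies to every information criterion and every preliminary test, however large $D$ and $n$ are.

\section{Conclusions}

Under Poisson sampling, or stratified sampling with a few large strata, any convex constraint can be tried at a cost of order $1/n$. The estimator in Equation \ref{eq:est} keeps the gain when the constraint helps and avoids the bias when it hurts. Small domains are no obstacle, although small strata can be.

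The results have limits. They concern the error summed over domains, and the constant in Theorem 2 has not been optimized. They require known domain sizes, and so do not cover the H\'ajek estimator, whose projection weights are random. Theorem 4 is less sharp than Theorem 2, and we do not know whether some other procedure can dispense with the term $\gamma_j$.

\section*{Appendix}

We begin with four lemmas on stratified designs, and then prove the results of Sections 3 and 4. The symbol $\lesssim$ hides an absolute constant.

Two standard facts about projections are used throughout. For $\phi=\Pi$ and for $\phi=g$,
\begin{equation}\label{eq:firm}
\|\phi(x)-\phi(u)\|^2\le\ip{x-u}{\phi(x)-\phi(u)} .
\end{equation}
Also, $\Phi=\|g\|^2/2$ is convex with gradient $g$, so that
\begin{equation}\label{eq:breg}
0\le\Phi(u+x)-\Phi(u)-\ip{x}{g(u)}\le\ip{x}{g(u+x)-g(u)}\le\|x\|^2 .
\end{equation}

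Under (S), list the sample of each stratum in random order, and let $i,j$ index the positions in these lists. We write $i\in h$ if position $i$ belongs to stratum $h$. Let $\zeta_i$ be the vector in position $i$ minus the population mean of its stratum. Put $\xi_h=n_h^{-1}\sum_{i\in h}\zeta_i$, so that $\xi=\sum_h\xi_h$. Let $\F_i$ be generated by the units in all positions other than $i$, and $\F_{ij}$ by those in all positions other than $i$ and $j$. Denote the corresponding conditional expectations by $\E_i$ and $\E_{ij}$, and define
\[
\eta_i=\zeta_i-\E_i\zeta_i,\qquad \eta_{ij}=\zeta_i-\E_{ij}\zeta_i,\qquad c_h=\frac{N_h-n_h+1}{N_h}\in[1/2,1],\qquad G_i=g(Y_{(i)}).
\]
Note that $Y_{(i)}$ is the direct estimator from the sample without position $i$, so $G_i$ is $\F_i$-measurable. Design (M) is included by reading $N_h=\infty$, $c_h=1$ and $\eta_i=\eta_{ij}=\zeta_i$.

\begin{lemma}
Let $i\in h$ and $j\ne i$.
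\begin{itemize}
\item[(a)] $c_h\eta_i=(1-f_h)\zeta_i+f_h\xi_h$.
\item[(b)] $\eta_i=\eta_{ij}+1\{j\in h\}\,\eta_{ji}/(N_h-n_h+1)$.
\item[(c)] $\E\ip{\eta_i}{u}^2\le2n_hv_h\E\|u\|^2$ if $u$ is $\F_i$-measurable. The same bound holds for $\eta_{ij}$ if $u$ is $\F_{ij}$-measurable.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma 1]
Under (M) all three claims are immediate. Under (S), given $\F_i$, the unit in position $i$ is uniform on the $N_h-n_h+1$ remaining units, whose centered values sum to $\zeta_i-n_h\xi_h$. This gives (a).

For $j\notin h$, (b) follows from the independence of the strata. For $j\in h$, center the $N_h-n_h+2$ units that remain given $\F_{ij}$ at their own mean. Once the value $\eta_{ji}$ is removed, the others have mean $-\eta_{ji}/(N_h-n_h+1)$. This gives (b).

For (c), bound the conditional variance by the conditional second moment of $\ip{\zeta_i}{u}$, and extend the sum to the whole stratum. The result is at most $(N_h-1)\ip{u}{S_hu}/(N_h-n_h+1)\le2n_hv_h\|u\|^2$.
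\end{proof}

\begin{lemma}
Let $\phi=\Pi$ or $\phi=g$. For any stratum sample sizes with $1\le n_h\le N_h/2$, we have $\E\ip{\xi_h}{\phi(Y)}\ge0$ for every $h$, and
\[
\sum_j\E\|\phi(Y)-\E_j\phi(Y)\|^2\le\sum_j\E\ip{Y-\E_jY}{\phi(Y)}\le2\,\E\ip{\xi}{\phi(Y)} .
\]
\end{lemma}

\begin{proof}[Proof of Lemma 2]
Apply Equation \ref{eq:firm} to two copies of $Y$ that are independent given $\F_j$. This proves the first inequality term by term. For $j\in h$ we have $Y-\E_jY=\eta_j/n_h$, and by Lemma 1(a) these vectors sum to $\xi_h/c_h$. Hence the terms of stratum $h$ in the middle sum add up to $\E\ip{\xi_h}{\phi(Y)}/c_h$, which is therefore nonnegative. Now use $c_h\ge1/2$.
\end{proof}

\begin{lemma}
For every real function $F$, $\var F(Y)\le\sum_j\E\{F(Y)-\E_jF(Y)\}^2$.
\end{lemma}

\begin{proof}[Proof of Lemma 3]
Under (M) this is the inequality of \citet{efron81}. Under (S), that inequality applied across strata reduces the claim to a single stratum. The Markov chain that exchanges a random sampled unit with a random unsampled unit has spectral gap $N_h/\{n_h(N_h-n_h)\}$ \citep{diaconis87}. Redrawing a random position given the others is the same chain with holding probability $1/(N_h-n_h+1)$. Its gap is thus $1/(n_hc_h)\ge1/n_h$, and its Dirichlet form is $n_h^{-1}\sum_{j\in h}\E\{F-\E_jF\}^2$.
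\end{proof}

\begin{lemma}
For $i\in h$, let $\psi_i=(c_h/n_h)\ip{\eta_i}{G_i}$ and $a_i=\E\ip{Y_{(i)}-\mu}{G_i}$. Let $\Gamma=\max_i\E\|G_i\|^2$. Then $\delta=\sum_i\psi_i$ has mean zero, and
\[
\E\delta^2\le4v\,(\Gamma+\max_ia_i).
\]
\end{lemma}

\begin{proof}[Proof of Lemma 4]
We have $\E_i\psi_i=0$, and $\E\psi_i^2\le2v_h\Gamma/n_h$ by Lemma 1(c). The diagonal terms of $\E\delta^2$ thus contribute at most $2v\Gamma$.

For $i\in h$ and $j\ne i$, Lemma 1(b) gives
\[
\psi_i=\chi_{ij}+\omega_{ij}+\frac{c_h}{n_h}\ip{\eta_{ij}}{\E_{ij}G_i},
\]
where
\[
\chi_{ij}=\frac{c_h}{n_h}\ip{\eta_i}{G_i-\E_{ij}G_i},\qquad \omega_{ij}=\frac{1\{j\in h\}}{n_hN_h}\ip{\eta_{ji}}{\E_{ij}G_i}.
\]
The third term of $\psi_i$ is $\F_j$-measurable, and so it is orthogonal to $\psi_j$. Likewise, the third term of $\psi_j$ is orthogonal to $\chi_{ij}$, because $\E_i\chi_{ij}=0$. Therefore
\[
\E\psi_i\psi_j=\E\chi_{ij}\chi_{ji}+\E\omega_{ij}\psi_j+\E\chi_{ij}\omega_{ji}.
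\]
By Lemma 1(c), $\E\chi_{ij}^2\le2v_h\Gamma/n_h$ and $\E\omega_{ij}^2\le2v_h\Gamma/(n_hN_h^2)$. Each of the last two terms vanishes unless $j\in h$, and is then at most $2v_h\Gamma/(n_hN_h)$. Their total is at most $\sum_h4v_h\Gamma f_h\le2v\Gamma$.

Finally, $\sum_{i\ne j}\E\chi_{ij}\chi_{ji}\le\sum_{i\ne j}\E\chi_{ij}^2$. Lemma 1(c), followed by Lemma 2 for the sample without position $i$, gives
\[
\sum_{j:\,j\ne i}\E\chi_{ij}^2\le\frac{2v_h}{n_h}\sum_{j:\,j\ne i}\E\|G_i-\E_{ij}G_i\|^2\le\frac{4v_h}{n_h}\,a_i .
\]
Summing over $i$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Write $G=g(Y)$. Every term of $\widehat r$ is nonnegative by Equation \ref{eq:firm}.

\emph{Designs (S) and (M).} Lemma 2 gives $a\ge0$. Let $\widehat r_h$ be the part of $\widehat r$ that comes from stratum $h$. Since $\sum_{i\in h}(Y_{(i)}-Y)=0$, Lemma 1(a) gives
\[
\widehat r_h=\frac{1-f_h}{n_h}\sum_{i\in h}\ip{\xi_h-\zeta_i}{G_i}=\frac1{n_h}\sum_{i\in h}\ip{\xi_h-c_h\eta_i}{G_i}.
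\]
Thus $\widehat r-A=e-\delta$, with $\delta$ as in Lemma 4 and $e=\sum_hn_h^{-1}\sum_{i\in h}\ip{\xi_h}{G_i-G}$. By Equation \ref{eq:firm},
\begin{equation}\label{eq:step}
\frac1{n_h}\sum_{i\in h}\|G_i-G\|^2\le\frac1{n_h}\sum_{i\in h}\ip{Y_{(i)}-Y}{G_i}=\frac{\widehat r_h}{(1-f_h)(n_h-1)} .
\end{equation}
The Cauchy--Schwarz inequality now gives $e^2\le Q\widehat r$, where
\[
Q=\sum_h\frac{\|\xi_h\|^2}{(1-f_h)(n_h-1)} .
\]
Since $\E\|\xi_h\|^2=(1-f_h)\Tr S_h/n_h$, we have $\E Q\le\tau$ and $\E\|\xi\|^2\le(n_*-1)\tau$.

Let $r=\E\widehat r$. Then $r-a=\E e\le\sqrt{\tau r}\le(r+\tau)/2$, so $r\le2a+\tau$. By Equation \ref{eq:step} and the exchangeability of positions within a stratum,
\[
\E\|G_i-G\|^2\le\E\ip{Y_{(i)}-Y}{G_i}\le\frac{2r}{n_*-1}\le2r .
\]
It follows that $\Gamma\le2\beta+4r$, and that
\[
a_i=a+\E\ip{\xi}{G_i-G}+\E\ip{Y_{(i)}-Y}{G_i}\le a+\sqrt{2\tau r}+2r\le a+\tau+\tfrac52r .
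\]
Lemma 4 now yields $\E\delta^2\le4v(2\beta+14a+8\tau)\le56v(a+\beta+\tau)$.

It remains to bound $\var(B)=4\var\Phi(Y)$. For $j\in h$, write
\[
\Phi(Y)-\Phi(\E_jY)=\ip{\eta_j}{g(\E_jY)}/n_h+\Delta_j .
\]
By Jensen's inequality, $\E\|g(\E_jY)\|^2\le\beta$. The first term therefore has second moment at most $2v_h\beta/n_h$. By Equation \ref{eq:breg}, $0\le\Delta_j\le b$ and $\E\Delta_j\le\E\ip{Y-\E_jY}{G}$. Hence $\sum_j\E\Delta_j^2\le2ab$ by Lemma 2. Since $\Phi(\E_jY)$ is $\F_j$-measurable, Lemma 3 gives
\[
\var\Phi(Y)\le\sum_j\E\{\Phi(Y)-\Phi(\E_jY)\}^2\le4v\beta+4ab .
\]

\emph{Design (P).} Let $p_k=\pi_k(1-\pi_k)$. For a function $F$ of the indicators, let $\partial_kF$ be its value at $I_k=1$ minus its value at $I_k=0$. Put $u_k=\ip{x_k}{g(Y-I_kx_k)}$, which does not depend on $I_k$. Checking the cases $I_k=0$ and $I_k=1$ shows that
\[
\delta:=A-\widehat r=\sum_k(I_k-\pi_k)u_k .
\]
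So $\E\delta=0$, an identity of the type studied by \citet{hudson78}. By Equation \ref{eq:firm},
\[
a=\E\widehat r=\sum_kp_k\E\ip{x_k}{\partial_kG}\ge\sum_kp_k\E\|\partial_kG\|^2 .
\]
By independence,
\[
\E\delta^2=\sum_kp_k\E u_k^2+\sum_{k\ne l}p_kp_l\,\E(\partial_lu_k\,\partial_ku_l)\le\sum_kp_k\E u_k^2+\sum_{k\ne l}p_kp_l\,\E(\partial_lu_k)^2 .
\]
Now $p_k\E u_k^2=\pi_k\E[(1-I_k)\ip{x_k}{G}^2]$, and these terms sum to at most $v\beta$. In the same way, $p_k\E(\partial_lu_k)^2=\pi_k\E[(1-I_k)\ip{x_k}{\partial_lG}^2]$, and the sum over $k\neq l$ is at most $v\E\|\partial_lG\|^2$. Hence $\E\delta^2\le v(\beta+a)$.

Finally, $\partial_k\Phi(Y)=u_k+\Delta_k$, where $0\le\Delta_k\le\ip{x_k}{\partial_kG}\le b$ by Equation \ref{eq:breg}. The Efron--Stein inequality gives $\var\Phi(Y)\le\sum_kp_k\E\{\partial_k\Phi(Y)\}^2\le2v\beta+2ab$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Fix $t\in[0,2]$, and let $u=\widehat t-t$ and $q=\max(B,\widehat r/2)$. We claim that
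\[
\mathrm{CIC}_J(t)-\mathrm{CIC}_J(\widehat t\,)\ge u^2q .
\]
If $\widehat r\le2B$, the two sides are equal. Otherwise $\widehat t=2$ and $0\le u\le2$, and the left side is
\[
u^2B+2u(\widehat r-2B)\ge u^2(\widehat r-B)\ge u^2\,\widehat r/2 .
\]

By Equation \ref{eq:loss} and Theorem 1, $L(t)=\|\xi\|^2+\mathrm{CIC}_J(t)+2t(e-\delta)$. Therefore
\[
L(\widehat t\,)-L(t)\le(2ue-u^2q/2)+(-2u\delta-u^2q/2).
\]
The first bracket is at most $4Q$, because $e^2\le2Qq$. Since $|u|\le2$ and $q\ge B$, the second bracket is at most
\[
Z=\min\{4|\delta|,\ 2\delta^2/B\},
\]
with $Z=4|\delta|$ if $B=0$. Let $R(t)=\MSE(\widehat\theta(t))=R(0)-2ta+t^2\beta$. We have shown that
\begin{equation}\label{eq:basic}
\MSE(\dot\theta)\le\min_{0\le t\le2}R(t)+4\tau+\E Z .
\end{equation}
There are now three cases.

\emph{Case 1: $a\ge3\beta$.} The minimum of $R$ on $[0,1]$ is $R(1)$, and $R(2)=R(1)-2a+3\beta\le R(1)-a$. By Theorem 1, $\E Z\le4(\E\delta^2)^{1/2}\le C_1(\sigma\sqrt a+\sigma^2)$ for an absolute constant $C_1$. Taking $t=2$ in Equation \ref{eq:basic},
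\[
\MSE(\dot\theta)-R(1)\le-a+C_1\sigma\sqrt a+(C_1+4)\sigma^2\le(C_1^2/4+C_1+4)\,\sigma^2 .
\]

\emph{Case 2: $a<3\beta$ and $\beta\le\sigma^2$.} Theorem 1 gives $\E\delta^2\lesssim\sigma^4$, and so $\E Z\lesssim\sigma^2$.

\emph{Case 3: $a<3\beta$ and $\beta>\sigma^2$.} Theorem 1 gives $\E\delta^2\lesssim\sigma^2\beta$ and $\var(B)\lesssim\sigma^2\beta$. By Chebyshev's inequality, $P(B<\beta/2)\lesssim\sigma^2/\beta$. Splitting the expectation according to this event,
\[
\E Z\le\frac{4\,\E\delta^2}{\beta}+4\{\E\delta^2\,P(B<\beta/2)\}^{1/2}\lesssim\sigma^2 .
\]
In the last two cases the theorem follows directly from Equation \ref{eq:basic}.
\end{proof}

\begin{proof}[Proof of Corollary 1]
Under (P), $\|x_k\|^2=y_k^2/(\pi_k^2NN_d)\le\kappa^2/(nm)$. The operator $\sum_k\pi_kx_k\otimes x_k$ is diagonal. Its $d$th entry is the sum of $y_k^2/(\pi_kNN_d)$ over domain $d$, which is at most $\kappa/n$.

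Under (S), the same calculation gives $b\le4\kappa^2/(nm)$. Let $N_{hd}$ be the number of elements in both stratum $h$ and domain $d$. The operator $S_h/n_h$ is dominated by $\{n_h(N_h-1)\}^{-1}\sum_kz_k\otimes z_k$, the sum being over the stratum. The latter is diagonal, with entries at most $2\kappa N_{hd}/(nN_d)$. Hence $v_h\le2\kappa/n$ and $\sum_h\Tr S_h/n_h\le2\kappa D/n$. The last claim follows from $D\le n/m$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $P_0$ and $P_1$ be the laws of the data when the population is a uniformly random arrangement of zeros and ones, with proportions of ones $1/2$ and $p_N$, where $p_N\to1/2+n^{-1/2}$ as $N\to\infty$. The sampled labels are independent of the sampled values, and the values converge in law to independent Bernoulli variables. Hence $\E_0(dP_1/dP_0)^2\to(1+4/n)^n<\exp(4)$.

Suppose that $T$ violates the stated bound at every population. At proportion $1/2$ the constrained estimator has no error, so $\E_0(T-1/2)^2<1/(400n)$. For large $N$, the Cauchy--Schwarz inequality gives $|\E_1T-1/2|\le\exp(2)/(20\sqrt n)<0.37/\sqrt n$. Therefore $\E_1(T-p_N)^2\ge0.38/n$ for large $N$. But $\MSE(Y)\le1/(4n)$, so the supposition also gives $\E_1(T-p_N)^2<0.26/n$. This is a contradiction.
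\end{proof}

\begin{proof}[Proof of Theorem 4]
We first compare $\Pi_j(Y')$ with $\Pi_j(Y)$, omitting the index $j$. Let $s'$ be the retained sample, and define $\xi'=Y'-\mu=\sum_h\xi_h'$ as before. The conditional mean of $Y'$ given the full sample is $Y$. In the other direction, averaging over the held-out units gives
\[
\E(\xi_h\mid s')=(1-\nu_h)\,\xi_h',\qquad \nu_h=\frac{\varepsilon}{1-f_h'}\le2\varepsilon\le\frac12 .
\]
Put $\gamma'=\E\ip{\xi'}{\Pi(Y')}$. By Equation \ref{eq:firm} and Lemma 2,
\begin{equation}\label{eq:stab}
\E\|\Pi(Y')-\Pi(Y)\|^2\le\E\ip{Y'-Y}{\Pi(Y')}=\sum_h\nu_h\E\ip{\xi_h'}{\Pi(Y')}\le2\varepsilon\gamma' .
\end{equation}

To bound $\gamma'$, let $\theta_0=\Pi(\mu)$ and $u_0=\theta_0-\mu$, so that $\|u_0\|^2\le R$. Define
\[
\Psi(u)=\sup_{x\in K-\theta_0}\{\ip{u-u_0}{x}-\|x\|^2/2\}.
\]
This function is convex and nonnegative, with $\Psi(0)=0$ and $\nabla\Psi(u)=\Pi(\mu+u)-\theta_0$. Hence $\Psi(u)\le\ip{u}{\nabla\Psi(u)}\le\Psi(2u)$, which gives $\E\Psi(\xi)\le\gamma$ and $\gamma'\le\E\Psi(2\xi')$. Next,
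\[
\E\Psi(2\xi')\le\E\Psi\Big(\sum_h\frac{2\xi_h}{1-\nu_h}\Big)\le\E\Psi(4\xi).
\]
The first step is Jensen's inequality given $s'$. The second holds because the $\xi_h$ are independent and centered, so that $\E\Psi(\sum_h\lambda_h\xi_h)$ is nondecreasing in each $\lambda_h\ge0$. If $x\in K-\theta_0$, then $x/8\in K-\theta_0$, and so $32\Psi(u)\ge4\ip{u-u_0}{x}-\|x\|^2/4$. Consequently
\[
\Psi(4u)\le32\Psi(u)+\sup_x\{3\ip{u_0}{x}-\|x\|^2/4\}\le32\Psi(u)+9\|u_0\|^2 .
\]
Thus $\gamma'\le32\gamma+9R$, and the left side of Equation \ref{eq:stab} is at most $64\varepsilon(R+\gamma)$.

Now condition on $s'$. Let $X$ be the maximum of $|\ip{Y''-\mu}{u}|$ over the at most $M^2$ unit vectors $u$ parallel to a nonzero difference $\Pi_l(Y')-\Pi_j(Y')$, with $X=0$ if there are none. By the definition of $\check\theta$, for every $j$,
\[
\|\check\theta-\mu\|^2-\|\Pi_j(Y')-\mu\|^2\le2X\{\|\check\theta-\mu\|+\|\Pi_j(Y')-\mu\|\}.
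\]
Therefore $\|\check\theta-\mu\|\le\|\Pi_j(Y')-\mu\|+2X$.

Each $\ip{Y''-\mu}{u}$ is a sum of centered terms, one for each held-out unit. These terms are bounded by $\sqrt b/\varepsilon$. As in Lemma 1(c), their variances add up to at most $2v/\varepsilon$. The moment generating function of a sum drawn without replacement is at most that of the sum drawn with replacement \citep[Theorem 4]{hoeffding63}. Bernstein's inequality and a union bound therefore give
\[
(\E X^2)^{1/2}\lesssim\sqrt{v\log M/\varepsilon}+\sqrt b\,\log M/\varepsilon .
\]
Minkowski's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition 1]
Let $y=2j+1/2$ throughout domain $2j-1$. In domain $2j$, let $y$ be $2j$ plus a binary variable, arranged uniformly at random and independently across $j$. Consider two priors for the number of zeros in such a domain. Under the first it is $3$ or $0$, each with probability $1/2$. Under the second it is $6$ with probability $1/10$, and $1$ otherwise. For all these populations, $\MSE(Y)\le1/20$.

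Under both priors, the ordered pair of sampled binary values equals $00$, $01$, $10$ and $11$ with probabilities $0.1$, $0.15$, $0.15$ and $0.6$, independently of the labels. The data therefore have the same law under the two priors.

Pooling occurs exactly in the pairs of domains with outcome $00$, where $g(Y)$ has entries $(1/4,-1/4)$. Hence $\E B=J\cdot\frac1{10}\cdot\frac1{8D}=1/160$. In such a pair, $\xi$ has entries $(0,-1/2)$ under the first prior and $(0,0)$ under the second. So $A=B$ under the first prior, and $A=0$ under the second.

By Equation \ref{eq:loss}, $L(\tilde t\,)-L(1)=(1-\tilde t\,)^2B$ under the first prior, and $L(\tilde t\,)-L(0)=\tilde t^{\,2}B$ under the second. The two expectations add up to at least $\E B/2=1/320$. One of them is thus at least $1/640$, and the same is true for some population in the support of that prior.
\end{proof}

\end{document}
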